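\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\sA}{\mathscr A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fr}{\mathfrak}
\newcommand{\sm}{\mathbin{\widehat{\#}}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Smash products for arbitrary weights]{Arbitrary weights on a connected complex Lie group and decomposition of the associated completions into iterated analytic smash products}
\author{Claude}
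\date{Autonomous unpublished manuscript}
\keywords{Analytic smash product, topological Hopf algebra, complex Lie group, submultiplicative weight, distortion, analytic functional}

\begin{document}

\begin{abstract}
Let $\omega$ be an asymptotically symmetric submultiplicative weight on a connected complex Lie group $G$, and let $\sA_{\omega^\infty}(G)$ be the associated completion of the algebra of analytic functionals. Aristov decomposed this completion into an iterated analytic smash product when $\omega$ is maximal among the weights with exponential distortion on a normal integral subgroup between the exponential and nilpotent radicals. We obtain a decomposition with explicit factors for any finite family of compactly generated subgroups and any comparable rates of distortion, from linear to exponential. The proof uses an asymptotic formula that holds for every weight. We also determine the groups for which \emph{every} weight gives a decomposable completion: they are those with $\dim\Hom(G,\CC)\le1$ that have no quotient of oscillator type.
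\end{abstract}

\maketitle

\section*{Introduction}

A connected linear complex Lie group $G$ is an iterated semidirect product of copies of $\CC$ and a reductive group. Aristov \cite{Ar24} showed that its algebra of analytic functionals $\sA(G)$ is accordingly an iterated analytic smash product in the sense of Pirkovskii \cite{Pi06}. Each submultiplicative weight $\omega$ determines a completion $\sA_{\omega^\infty}(G)$ of $\sA(G)$, and one may ask which completions inherit such a decomposition.

The main theorem of \cite{Ar24} (Theorems 6.1 and 6.3 there) gives a positive answer for one family of weights. These are the maximal weights with exponential distortion on a normal integral subgroup $N'$ with $E\subset N'\subset N$, where $E$ and $N$ are the exponential and nilpotent radicals. The family includes the weights that define the Arens--Michael envelope and the envelope with respect to Banach PI-algebras. The later results on homological epimorphisms and homological dimensions \cite{ArU,ArHE,ArHD} use the same family, and we know of no decomposition theorem for a larger one. Here we consider all asymptotically symmetric weights and prove the following.

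(1) \emph{Structure of an arbitrary weight.} After the subgroup that the completion does not detect is factored out, every weight is equivalent to the product of a polynomial weight on a part of $E$, its restriction to a nilpotent subgroup, and the maximal weight on the reductive factor (Theorem~\ref{t:all}). Under a regularity condition, the problem reduces to the largest simply connected nilpotent quotient of $G$ (Theorem~\ref{t:reg}).

(2) \emph{Decomposition.} Let $\Gamma_1,\dots,\Gamma_m$ be compactly generated subgroups of $G$, and prescribe a rate of distortion on each. If the rates are comparable, then the completion for the maximal weight with these distortions is an iterated analytic smash product with explicit factors (Theorem~\ref{t:main}). The subgroups need not be normal, nilpotent, connected or complex. For exponential distortion on one arbitrary subgroup, the factors are those of \cite{Ar24} together with $C^\infty(\RR)$ (Theorem~\ref{t:exp}). Comparability cannot be dropped (Remark~\ref{r:comp}).

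(3) \emph{The limits of decomposability.} Not every completion decomposes. All regular completions of $\sA(G)$ do so if and only if $\dim\Hom(G,\CC)\le1$. All completions do so if and only if, in addition, $G$ has no quotient of oscillator type (Theorem~\ref{t:class}).

In \cite{Ar19,ArLf} a maximal weight is bounded from below by constructing representations. For an arbitrary weight we extract the lower bounds from the Banach algebras that the weight itself defines. From \cite{Ar24} we take the passage from weights to smash products. The use of a Cartan subalgebra alongside the exponential radical follows Cornulier \cite{Co08} and Aristov \cite{Ar19,ArLf}; for general lengths on semisimple groups see \cite{Co09}. Our description of balls in nilpotent groups follows an idea that goes back to Guivarc'h \cite{Gu73}. It was developed for systems of weight functions on discrete groups by Saloff-Coste and Zheng \cite{SZ}; see also \cite{CKSWZ}.

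The paper is arranged as follows. Definitions and quoted results are collected in \S\,\ref{s:pre}. The asymptotic formula for an arbitrary weight is proved in \S\,\ref{s:all}, and the reduction to the nilpotent quotient in \S\,\ref{s:reg}. Weights with prescribed distortion are computed in \S\,\ref{s:dist}. The decomposition theorems are in \S\,\ref{s:main}, and the classification is in \S\,\ref{s:class}.

\section{Weights and composition chains}\label{s:pre}

Throughout, $G$ is a connected complex Lie group, and homomorphisms and representations of complex groups are holomorphic. For non-negative functions, $\varphi\lesssim\psi$ means $\varphi\le C\psi+C$, and $\varphi\simeq\psi$ means that both estimates hold. The letter $C$ denotes constants that may change from line to line. We write $|\cdot|_G$ for a word length on $G$ and $|\cdot|$ for a fixed norm on a finite-dimensional space.

\subsection*{Completions}
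A \emph{weight} is a locally bounded submultiplicative function $\omega\colon G\to[1,\infty)$ that is asymptotically symmetric. With $\ell:=\log\omega$, the last condition means $\ell(g^{-1})\lesssim\ell(g)$. Weights are \emph{equivalent} if their logarithms are related by $\simeq$, and so we may assume that $\ell(g^{-1})=\ell(g)$. We always have $\ell\lesssim|\cdot|_G$. The \emph{quotient weight} on a quotient of $G$ is the infimum of $\omega$ over the fibres.

The formula
$$
\|a\|_\omega:=\sup\{|\langle a,f\rangle|:\ f\in\cO(G),\ |f|\le\omega\}
$$
defines a submultiplicative seminorm on $\sA(G)=\cO(G)'$ \cite{Ak08}. Let $\sA_\omega(G)$ be the corresponding Banach algebra, and let $\sA_{\omega^\infty}(G)$ be the completion with respect to all $\|\cdot\|_{\omega^n}$. The latter depends only on the equivalence class of $\omega$, and it is a Hopf $\widehat\otimes$-algebra \cite[Proposition 3.6]{Ar24}. The delta-functions span a dense subspace of it, and its dual is
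$$
\cO_{\omega^\infty}(G):=\{f\in\cO(G):\ \log(1+|f|)\lesssim\ell\}.
$$
If $\ell\simeq|\cdot|_G$, it is the Arens--Michael envelope $\widehat\sA(G)$ \cite[Theorem 5.12]{Ar24}.

The maps $\pi_n\colon g\mapsto\delta_g\in\sA_{\omega^n}(G)$ are holomorphic homomorphisms, and $\|\pi_n(g)\|\le\omega(g)^n$. Put $K_\omega:=\bigcap_n\ker\pi_n$. We call $\omega$ \emph{effective} if $K_\omega$ is trivial.

\begin{lm}\label{l:eff}
\emph{(A)} The functions in $\cO_{\omega^\infty}(G)$ are constant on the cosets of $K_\omega$. The quotient weight on $G/K_\omega$ is effective and has the same completion as $\omega$.

\emph{(B)} If $\omega$ is effective, then $G$ is linear and $d\pi_n$ is injective for some $n$.
\end{lm}
\begin{proof}
(A) If $|f|\le\omega^n$, then $f(g)=\langle\pi_n(g),f\rangle$. Hence $f$ descends to $G/K_\omega$, where it is bounded by the $n$th power of the quotient weight. So the map $\sA(G)\to\sA(G/K_\omega)$, which has dense range, preserves all the seminorms.

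(B) A connected complex Lie group whose homomorphisms into Banach algebras separate points is linear \cite[Theorem 2.2]{Ar19}. The subspaces $\ker d\pi_n$ decrease and have zero intersection.
\end{proof}

\subsection*{Linear groups}
The group $G$ is linear if and only if $G=B\rtimes L$, where $B$ is simply connected and solvable and $L$ is \emph{reductive}, that is, the complexification of a compact connected group \cite[Theorem 16.3.7]{HN}. Let $\fr e$ be the smallest ideal such that $\fr g/\fr e$ is a direct sum of a nilpotent and a semisimple algebra. The corresponding subgroup $E$ is the exponential radical. It is closed, simply connected and nilpotent, it lies in $B$, and every weight satisfies
\begin{equation}\label{e:E}
\ell(\exp\eta)\lesssim\log(1+|\eta|)\qquad(\eta\in\fr e);
\end{equation}
see \cite[Theorem 6.5]{Co08} and \cite[\S\,1]{ArLf}.

The group $L$ acts trivially on $\fr b/\fr e$, because its centre acts both semisimply and unipotently. Thus $G/E=Q\times L$, where $Q:=B/E$. Let $\kappa\colon G\to Q$ be the projection. Every homomorphism from $G$ to a simply connected nilpotent group factors through $\kappa$, so $Q=Q(G)$ does not depend on $B$ and $L$. For non-linear $G$ we define $Q(G)$ by means of the linearization; it has the same universal property. Note that $\dim Q\le1$ if and only if $\dim\Hom(G,\CC)\le1$.

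We need two standard estimates. On a simply connected nilpotent group $H$,
\begin{equation}\label{e:nil}
\log(1+|h|_H)\simeq\log(1+|\log h|)
\end{equation}
\cite[Lemma 4.7]{Ar19}. If $\rho$ is a finite-dimensional representation of a reductive group $L$ with finite kernel, then the polar decomposition in $L$ gives
\begin{equation}\label{e:red}
|l|_L\lesssim\log\max\{\|\rho(l)\|,\|\rho(l)^{-1}\|\}.
\end{equation}

\subsection*{Chains}
A \emph{chain} in $G$ consists of subgroups $F_1,\dots,F_k$ isomorphic to $\CC$ and a reductive, possibly trivial, subgroup $L$ such that
$$
G=((\cdots(F_1\rtimes F_2)\rtimes\cdots)\rtimes F_k)\rtimes L.
$$
The factors in $g=f_1\cdots f_kl$ are the \emph{components} of $g$. In a simply connected nilpotent group, the coordinates given by a chain and the exponential coordinates are polynomials in each other.

\begin{df}\label{d:split}
(A) A weight \emph{splits} along a chain if $\ell(f)\lesssim\ell(g)$ for every component $f$ of $g$. Equivalently, at each step $G'\rtimes F$ of the chain we have $\ell(g'f)\simeq\ell(g')+\ell(f)$.

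(B) The algebra $\sA_{\omega^\infty}(G)$ is \emph{decomposable} if there are a chain in a quotient $G/K$ with $K\subset K_\omega$, weights $\omega_i$ on its members, and an isomorphism of Hopf $\widehat\otimes$-algebras
\begin{equation}\label{e:dec}
\sA_{\omega^\infty}(G)\cong(\cdots(\sA_{\omega_1^\infty}(F_1)\sm\sA_{\omega_2^\infty}(F_2))\sm\cdots)\sm\sA_{\omega_{k+1}^\infty}(L)
\end{equation}
that sends $\delta_g$ to $\delta_{f_1}\otimes\cdots\otimes\delta_{f_k}\otimes\delta_l$ whenever $gK=f_1\cdots f_kl$.
\end{df}

Here $A_1\sm A_2$ is the space $A_1\mathbin{\widehat\otimes}A_2$ with the smash multiplication and the tensor product comultiplication; see \cite[\S\,1]{Ar24}.

\begin{pr}\label{p:crit}
\emph{(A)} If $\omega$ splits along a chain, then \eqref{e:dec} holds with the restrictions of $\omega$ as the weights $\omega_i$. Each smash product in it coincides with the smash product in the category of Arens--Michael algebras.

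\emph{(B)} If \eqref{e:dec} holds and $\varphi\in\cO_{\omega^\infty}(G)$, then $\log(1+|\varphi(f)|)\lesssim\ell(g)$ for every component $f$ of $gK$.
\end{pr}
\begin{proof}
For one step $G'\rtimes F$, Part (A) is \cite[Theorem 3.8]{Ar24}; apply it repeatedly. For (B), apply the counit to all factors but one and embed the remaining factor back. This gives a continuous operator on $\sA_{\omega^\infty}(G)$ with $\delta_g\mapsto\delta_f$. Hence $|\varphi(f)|\le C\|\delta_g\|_{\omega^n}\le C\omega(g)^n$ for some $n$.
\end{proof}

\section{Asymptotic decomposition of an arbitrary weight}\label{s:all}

In this section we show that an effective weight is determined by its restriction to a nilpotent subgroup, once $B$ is suitably chosen.

Let $G=B\rtimes L$. Choose a Cartan subalgebra $\fr h$ of the algebra $\fr b^L$ of $L$-fixed vectors. Let $\fr w$ be the sum of $[\fr l,\fr b]$ and the generalized weight spaces of $\fr h$ in $\fr b^L$ with non-zero weights. Then $\fr b=\fr w\oplus\fr h$, and every ideal of $\fr g$ contained in $\fr b$ is the sum of its intersections with $\fr w$ and $\fr h$. Moreover, $\fr w\subset\fr e$, so that $\fr e=\fr w\oplus\fr m$ with $\fr m:=\fr h\cap\fr e$.

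The integral subgroup $H$ of $\fr h$ is closed, simply connected and nilpotent, and it commutes with $L$. It maps onto $Q$ with kernel $M:=\exp\fr m$. Induction along the lower central series of $\fr e$ shows that every element of $E$ is uniquely of the form $\exp(\eta)m$ with $\eta\in\fr w$, $m\in M$. Hence every $g\in G$ is uniquely of the form $\exp(\eta)hl$ with $\eta\in\fr w$, $h\in H$, $l\in L$.

\begin{thm}\label{t:all}
Let $\omega$ be an effective weight on $G$. Then $B$ can be chosen so that
\begin{equation}\label{e:all}
\ell(\exp(\eta)hl)\simeq\log(1+|\eta|)+\ell(h)+|l|_L\qquad(\eta\in\fr w,\ h\in H,\ l\in L).
\end{equation}
In particular, $\sA_{\omega^\infty}(G)\cong\sA_{\omega^\infty}(B)\sm\widehat\sA(L)$.
\end{thm}

The choice of $B$ matters. For example, take $\ell(z,w)=|\re z+\log|w||+\log(1+|z|)$ on $\CC\times\CC^\times$. Then \eqref{e:all} holds for $B=\{(z,e^{-z})\}$ and fails for $B=\CC\times\{1\}$.

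The proof uses three lemmas. Fix $n$ such that $\theta:=d\pi_n$ is injective, and put $\pi:=\pi_n$ and $A:=\sA_{\omega^n}(G)$. The subalgebra $\theta(U(\fr g))$ is dense in $A$. Since $\theta(\Ad(g)X)=\pi(g)\theta(X)\pi(g)^{-1}$, we have
\begin{equation}\label{e:Ad}
\log\max\{\|\Ad g\|,\|\Ad g^{-1}\|\}\lesssim\ell(g).
\end{equation}

\begin{lm}\label{l:E}
The set $\theta(\fr e)$ generates a nilpotent ideal of $A$, and $\ell(\exp\eta)\simeq\log(1+|\eta|)$ on $\fr e$.
\end{lm}
\begin{proof}
By \eqref{e:E} and Liouville's theorem, $\eta\mapsto e^{\theta(\eta)}$ is a polynomial on $\fr e$. So $\theta(\eta)^j=0$ for some $j$ and all $\eta$, and all symmetrized products of high degree vanish. By the Poincar\'e--Birkhoff--Witt theorem, $\theta(U(\fr e))$ is finite-dimensional. Engel's theorem then shows that all sufficiently long products of elements of $\theta(\fr e)$ vanish. Since $\fr eU(\fr g)=U(\fr g)\fr e$, the first assertion follows by density.

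Further, $\theta(\eta)$ is a fixed polynomial in $\pi(\exp\eta)$, namely a truncated logarithm. As $\theta$ is injective, $\log(1+|\eta|)\lesssim\ell(\exp\eta)$.
\end{proof}

Start with any decomposition $G=B\rtimes L$. Let $T\cong(\CC^\times)^k$ be the identity component of the centre of $L$, let $S:=(L,L)$, and let $R=BT$ be the radical of $G$.

\begin{lm}\label{l:char}
There is a homomorphism $\chi=(\chi_1,\dots,\chi_k)\colon G\to(\CC^\times)^k$ such that $\chi|_T$ is an isogeny and $|\log|\chi_i||\lesssim\ell$ for all $i$.
\end{lm}
\begin{proof}
Let $0\ne Z\in\fr t$ with $\exp(2\pi\ii Z)=1$. It suffices to find a character $\chi'$ of $G$ with $d\chi'(Z)\ne0$ and $|\log|\chi'||\lesssim\ell$. Indeed, the common kernel of fewer than $k$ characters of $T$ contains a non-trivial subtorus, so the $\chi_i$ can be chosen one by one.

Since $e^{2\pi\ii\theta(Z)}=1$ and $\theta(Z)\ne0$, the element $\theta(Z)$ is not quasinilpotent. Hence it lies outside some primitive ideal $P$. The centre of the Banach algebra $A/P$ is $\CC$. We claim that the image $\bar{\fr r}$ of $\fr r$ in $A/P$ consists of scalars (this is a familiar argument; cf. \cite{Ta72}).

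By Lemma~\ref{l:E}, $\theta(\fr e)\subset P$. Therefore $\bar{\fr r}$ is nilpotent and commutes with the image of $\fr s$, and so the centre of $\bar{\fr r}$ consists of scalars. If $\bar{\fr r}$ were not abelian, some commutator of its elements would be a non-zero scalar. This is impossible in a Banach algebra, and the claim follows.

Thus $R$ acts in $A/P$ by a $G$-invariant character $\chi_0$ with $d\chi_0(Z)\ne0$. If $\nu$ is the order of the finite group $R\cap S$, then $\chi'(rs):=\chi_0(r)^\nu$ is a character of $G=RS$. Applying \eqref{e:Ad} and \eqref{e:red} to the action on $\fr g/\fr r$, we get $|s|_S\lesssim\ell(rs)$. Hence
$$
\log|\chi_0(r)|\le\log\|\pi(rs)\|+\log\|\pi(s^{-1})\|\le C\ell(rs)+C.
$$
Replacing $rs$ by its inverse gives the same bound for $-\log|\chi_0(r)|$.
\end{proof}

\begin{lm}\label{l:L}
The subgroup $B$ can be chosen so that $|l|_L\lesssim\ell(bl)$ for $b\in B$, $l\in L$.
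\end{lm}
\begin{proof}
Since $B$ is simply connected, there is a unique homomorphism $\psi\colon B\to T$ with $\chi\psi=\chi|_B$. By uniqueness it is invariant under conjugation by $G$. So $bt\mapsto\psi(b)t$ is a $G$-invariant homomorphism $R\to T$. Its kernel $B'=\{b\psi(b)^{-1}:b\in B\}$ is normal in $G$, solvable and biholomorphic to $B$, and $G=B'\rtimes L$.

The direct sum of $\chi$ and the adjoint action on $\fr g/\fr r$ is trivial on $B'$ and has finite kernel on $L$. Now apply \eqref{e:red}, \eqref{e:Ad} and Lemma~\ref{l:char}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Choose $B$ as in Lemma~\ref{l:L}. Then $\ell(bl)\simeq\ell(b)+|l|_L$, which gives the last assertion by \cite[Theorem 3.8]{Ar24}. In view of \eqref{e:E} and subadditivity, it remains to prove that $\log(1+|\eta|)\lesssim\ell(b)$ for $b=\exp(\eta)h$. Call a vector-valued function of $b$ \emph{controlled} if its norm is at most $C\omega(b)^C$.

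Let $D$ run over the following derivations of $\fr g$: the operators $\ad Y$ for $Y$ in a basis of $\fr l$, and the semisimple parts of $\ad X$ for $X$ in a basis of $\fr h$. They commute with $\Ad H$ and preserve $\fr w$ and all ideals. By the definition of $\fr w$, they have no common null vector in any quotient of $\fr w$ by a subspace invariant under $L$ and $\fr h$. We have
$$
D-\Ad(b)D\Ad(b)^{-1}=\ad\Phi_D(\eta),\qquad\text{where}\quad
\Phi_D(\eta):=\sum_{j\ge0}\frac{(\ad\eta)^jD\eta}{(j+1)!}\in\fr e.
$$
The left-hand side is controlled by \eqref{e:Ad}. The elements of $\fr e$ that are central in $\fr g$ lie in $\fr h$. Hence the $\fr w$-component of $\Phi_D(\eta)$ is controlled.

Let $\fr e=\fr e_1\supset\fr e_2\supset\cdots$ be the lower central series, and suppose that $\eta\bmod\fr e_j$ is controlled; this is trivial for $j=1$. Modulo $\fr e_{j+1}$, the difference $\Phi_D(\eta)-D\eta$ is a polynomial in $\eta\bmod\fr e_j$. So $D\eta\bmod\fr e_{j+1}$ is controlled for every $D$. As there is no common null vector in $\fr w/(\fr w\cap\fr e_{j+1})$, the class $\eta\bmod\fr e_{j+1}$ is controlled. By induction, $\eta$ is controlled.
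\end{proof}

\section{Reduction to the nilpotent quotient}\label{s:reg}

Here we pass from $H$ to $Q=H/M$. This needs a hypothesis, as Proposition~\ref{p:osc} will show.

\begin{df}
A weight $\omega$ is \emph{regular} if the logarithm $\bar\ell$ of its quotient weight $\bar\omega$ on $Q(G/K_\omega)$ satisfies
\begin{equation}\label{e:reg}
\log(1+|X|)+\bar\ell(\exp tX)\lesssim\bar\ell(\exp X)\qquad(X\in\fr q,\ 0\le t\le1).
\end{equation}
\end{df}

In the rest of this section $\omega$ is effective and $B$ is as in Theorem~\ref{t:all}.

\begin{thm}\label{t:reg}
Let $\omega$ be effective and regular.

\emph{(A)} If $\sigma\colon Q\to H$ is a polynomial section of $\kappa$, then
$$
\ell(\exp(\eta)\sigma(q)l)\simeq\log(1+|\eta|)+\bar\ell(q)+|l|_L\qquad(\eta\in\fr e,\ q\in Q,\ l\in L).
$$

\emph{(B)} The weight $\omega$ splits along some chain in $G$ if and only if $\bar\omega$ splits along some chain in $Q$. In this case the chain in $G$ can be formed by a chain in $E$, lifts of the members of the chain in $Q$, and $L$. The restrictions of $\omega$ to these subgroups are equivalent to $1+|z|$, to the restrictions of $\bar\omega$, and to the maximal weight, respectively.

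\emph{(C)} There is a faithful finite-dimensional representation of $G$ whose matrix entries belong to $\cO_{\omega^\infty}(G)$.
\end{thm}

The following lemma does not use regularity.

\begin{lm}\label{l:lift}
Let $e_1,\dots,e_d\in\fr h$ be such that their images $y_i\in\fr q$ generate a chain $\exp\CC y_1,\dots,\exp\CC y_d$ in $Q$. Suppose that $\ell(\exp z_ie_i)\lesssim\ell(g)$ for all $i$ whenever $\kappa(g)=\exp(z_1y_1)\cdots\exp(z_dy_d)$. Then $\omega$ splits along any chain in $E$ followed by $\exp\CC e_1,\dots,\exp\CC e_d$ and $L$.
\end{lm}
\begin{proof}
These subgroups form a chain because the group generated at the $i$th step after $E$ is the preimage in $B$ of the corresponding subgroup of $Q$. Write $g=e\exp(z_1e_1)\cdots\exp(z_de_d)\,l$ with $e\in E$. By the hypothesis and \eqref{e:all}, $\ell(e)\lesssim\ell(g)$. The chain coordinates of $e$ are polynomials in $\log e$. So Lemma~\ref{l:E} gives $\ell(f)\lesssim\ell(e)$ for every component $f$ of $e$.
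\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
(A) We first show that
\begin{equation}\label{e:logh}
\log(1+|\log h|)\lesssim\ell(h)\qquad(h\in H).
\end{equation}
Let $\kappa(h)=\exp X$ and $\nu:=\lfloor|X|\rfloor+1$. By \eqref{e:all}, each $q\in Q$ has a lift to $H$ of length $\lesssim\bar\ell(q)$. So, by \eqref{e:reg}, the points $\exp(jX/\nu)$ have lifts $h_j\in H$ with $h_0=1$, $h_\nu=h$ and $\ell(h_j)\lesssim\ell(h)$ uniformly in $j$.

Write $h_{j-1}^{-1}h_j=m_jv$, where $m_j\in M$ and $v:=\sigma(\exp(X/\nu))$. The element $v$ stays in a fixed compact set. Therefore $\ell(m_j)\lesssim\ell(h)$, and Lemma~\ref{l:E} gives $|\log m_j|\le C\omega(h)^C$. Also $\nu\le C\omega(h)^C$ by \eqref{e:reg}. Since $h=m_1v\cdots m_\nu v$, we obtain $|h|_H\le C\omega(h)^C$. Now \eqref{e:logh} follows from \eqref{e:nil}.

Next write $h=m\,\sigma(\kappa(h))$. Then $\log m$ is a polynomial in $\log h$, so $\ell(m)\lesssim\ell(h)$ by \eqref{e:E} and \eqref{e:logh}. Together with \eqref{e:all}, this gives $\ell(\sigma(\kappa(g)))\lesssim\ell(g)$ on $G$. Taking the infimum over a fibre of $\kappa$, we get $\ell(\sigma(q))\simeq\bar\ell(q)$. Part (A) now follows from \eqref{e:all} and Lemma~\ref{l:E}.

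(B) Suppose that $\bar\omega$ splits along the subgroups $\exp\CC y_i$. Lift $y_i$ to $e_i\in\fr h$ and apply (A) to the polynomial section $\prod\exp(z_iy_i)\mapsto\prod\exp(z_ie_i)$. We get $\ell(\exp z_ie_i)\simeq\bar\ell(\exp z_iy_i)\lesssim\bar\ell(\kappa(g))\le\ell(g)$, so Lemma~\ref{l:lift} applies.

Conversely, let $\omega$ split along $F_i=\exp\CC e_i$ $(i\le k)$ and $L'$. Put $G_i:=F_1\cdots F_i$. Then $G_k/E\cong Q$ and $\kappa(L')=1$. By Lemma~\ref{l:E} if $e_i\in\fr e$, and by \eqref{e:reg} otherwise, $\log(1+|z|)\lesssim\ell(\exp ze_i)$.

If $\kappa(G_i)=\kappa(G_{i-1})$, choose $Y\in\fr e\cap(e_i+\fr g_{i-1})$ and replace $F_i$ by $\exp\CC Y$. This changes neither $G_i$ nor the coordinate $z$ on $G_i/G_{i-1}$. Since $\ell(\exp zY)\lesssim\ell(\exp ze_i)$ by \eqref{e:E}, the weight still splits. After these replacements, the non-trivial groups $\kappa(F_i)$ form a chain in $Q$, and $\bar\ell(\kappa(f_i))\le\ell(f_i)\lesssim\ell(g)$. It remains to take the infimum over a fibre of $\kappa$.

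(C) In the notation of (A), consider the coordinates of $\eta$ and $\log q$ and the matrix entries of a faithful representation of $L$. These functions separate the points of $G$, and they belong to $\cO_{\omega^\infty}(G)$ by (A) and \eqref{e:reg}. Their values at $gg'$ are polynomials in their values at $g$ and $g'$ and in the entries of $\Ad(\sigma(q)l)$. Hence their right translates span a finite-dimensional space, which carries the required representation.
\end{proof}

\section{Weights with prescribed distortion}\label{s:dist}

In this section we define the weights that occur in the main theorem and compute them on nilpotent groups.

A \emph{rate} is a function $a\colon[1,\infty)\to[1,\infty)$ such that $a(r)/r$ is non-decreasing and $a(r)\le e^{Cr}$. Thus $a(r)+a(r')\le a(r+r')$, and $ca(r)\le a(cr)$ for $c\ge1$. Put $a^{-1}(t):=\inf\{r\ge1:a(r)\ge t\}$. Write $a\sqsubseteq b$ if $a(r)\le b(Cr)$ for some $C\ge1$ and all $r$, and $a\sim b$ if $a\sqsubseteq b\sqsubseteq a$.

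\begin{df}
(A) Let $\Gamma$ be a subgroup of $G$ generated by a relatively compact symmetric set $\Omega\ni1$. A weight has \emph{distortion $a$} on $\Gamma$ if $\ell\le Cr$ on $\Omega^{\lfloor a(r)\rfloor}$ for all $r\ge1$.

(B) Put $a_0(r):=r$. Rates $a_1,\dots,a_m$ are \emph{comparable} if $\sqsubseteq$ is a total preorder on the non-constant monomials in $a_0,\dots,a_m$.
\end{df}

If $\Gamma$ is closed, $\Omega$ is a compact neighbourhood of $1$ in $\Gamma$ and $a(r)=e^r$, we recover exponential distortion in the sense of \cite[Definition 4.1]{Ar24}. Rates are comparable whenever the ratio of any two monomials has a limit in $[0,\infty]$. This holds for all logarithmico-exponential rates, such as $r^s$ $(s\ge1)$, $r\log^s(er)$ $(s\ge0)$ and $\exp(r^s/s)$ $(0<s\le1)$.

Fix $(\Gamma_j,\Omega_j,a_j)$ for $1\le j\le m$, and let $\Omega_0$ be a compact symmetric neighbourhood of $1$ in $G$. Put
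$$
\ell_{\max}(g):=\inf\Bigl\{\sum_ir_i:\ g=g_1\cdots g_\nu,\ \ g_i\in\Omega_{j_i}^{\lfloor a_{j_i}(r_i)\rfloor},\ \ r_i\ge1,\ \ 0\le j_i\le m\Bigr\}.
$$
Then $\omega_{\max}:=e^{\ell_{\max}}$ is a weight with distortion $a_j$ on $\Gamma_j$ for all $j$. By subadditivity, every weight with these distortions satisfies $\ell\lesssim\ell_{\max}$. Since factorizations lift, the quotient weight of $\omega_{\max}$ is given by the same formula with the images of the sets $\Omega_j$.

For the rest of this section the group is a simply connected nilpotent group $Q$ of class $c$. For each $j\ge0$, choose in $\log\Omega_j$ a basis $(X_{jk})_k$ of the real span of $\log\Omega_j$. Let $\fr f$ be the free nilpotent real Lie algebra of class $c$ on symbols $x_{jk}$. Let $w$ run over the left-normed brackets of these symbols of length at most $c$. Denote by $X_w\in\fr q$ the value of $w$ at $x_{jk}=X_{jk}$, and by $a_w$ the product of the rates $a_j$ over the letters of $w$.

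\begin{thm}\label{t:nil}
\emph{(A)} The weight $\omega_{\max}$ on $Q$ satisfies \eqref{e:reg}.

\emph{(B)} Suppose that the rates are comparable. For a monomial $b$, let $V(b)$ be the real span of the $X_w$ with $b\sqsubseteq a_w$. Then there is a complex basis $y_1,\dots,y_d$ of $\fr q$ such that every $V(b)$ is spanned by some of the vectors $y_i$, $\ii y_i$, and $\omega_{\max}$ splits along the chain $\exp\CC y_1,\dots,\exp\CC y_d$. Moreover,
\begin{equation}\label{e:one}
\ell_{\max}(\exp zy_i)\simeq\alpha_i^{-1}(|\re z|)+\beta_i^{-1}(|\im z|),
\end{equation}
where $\alpha_i$ and $\beta_i$ are $\sqsubseteq$-largest among the $a_w$ with $y_i\in V(a_w)$ and $\ii y_i\in V(a_w)$, respectively.
\end{thm}

We need two lemmas. The first is a Lie group counterpart of the estimates in \cite[Theorem 2.10]{SZ}, and it does not require comparability. Put
$$
P_r:=\Bigl\{\sum_wt_wa_w(r)X_w:\ -1\le t_w\le1\Bigr\}.
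$$
These convex sets increase with $r$, and $CP_r\subset P_{Cr}$ for $C\ge1$.

\begin{lm}\label{l:box}
$\ell_{\max}(\exp X)\simeq\inf\{r\ge1:X\in P_r\}$ on $\fr q$.
\end{lm}
\begin{proof}
Let $F$ be the simply connected group of $\fr f$. Let $\varphi_r\colon F\to Q$ be the homomorphism with $d\varphi_r(x_{jk})=a_j(r)X_{jk}$. Then $P_r=d\varphi_r(P)$, where $P:=\{\sum t_ww:|t_w|\le1\}$ is a compact neighbourhood of $0$ in $\fr f$.

Suppose that $\ell_{\max}(g)<r$, where $r\ge1$. Since the rates are superadditive, $g$ is a word with at most $a_j(r)$ letters from $\Omega_j$ for each $j$. Such a letter is $\exp\sum_kc_kX_{jk}$ with $|c_k|\le C$. So it is the image under $\varphi_r$ of $\exp\tilde Y$ with $|\tilde Y|\le C/a_j(r)$. The norms of all the $\tilde Y$ have sum at most $C$. Hence the product of the $\exp\tilde Y$ lies in a fixed ball of a left-invariant Riemannian metric on $F$. Thus $\log g\in CP_r\subset P_{Cr}$.

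Conversely, the compact symmetric set $\Sigma:=\{\exp tx_{jk}:|t|\le1\}$ generates $F$. By Baire's theorem, $\exp P\subset\Sigma^\nu$ for some $\nu$. Each element of $\varphi_r(\Sigma)$ has the form $\exp sX_{jk}$ with $|s|\le a_j(r)$. It is the product of an element of $\Omega_j^{\lfloor a_j(r)\rfloor}$ and an element of a fixed compact set. So $\ell_{\max}\le\nu(r+C)$ on $\exp P_r$.
\end{proof}

\begin{lm}\label{l:flag}
Let $V_1\subset\cdots\subset V_{2d}$ be a complete flag of real subspaces in a complex space of dimension $d$. Then there is a complex basis $(y_i)$ such that each $V_j$ is spanned by some of the vectors $y_i$, $\ii y_i$.
\end{lm}
\begin{proof}
Let $y$ span $V_1$, and let $k$ be least with $\ii y\in V_k$. Take a real functional $\xi$ that vanishes on $V_{k-1}$ and has $\xi(\ii y)=1$. Then $\lambda(x):=\xi(\ii x)+\ii\xi(x)$ is complex linear and real on $V_{k-1}$, and $\lambda(y)=1$. So the projection $x\mapsto\lambda(x)y$ preserves every $V_j$. Apply induction to the flag induced on $\ker\lambda$.
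\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nil}]
Part (A) follows from Lemma~\ref{l:box}, because $tP_r\subset P_r$ for $0\le t\le1$ and $|X|\le Ce^{Cr}$ on $P_r$.

(B) The $X_{0k}$ span $\fr q$ over $\RR$, and bracketing with one of them multiplies $a_w$ by $r$. So the $V(b)$ are real ideals and $V(a_0)=\fr q$. By comparability they are totally ordered by inclusion. Since $\fr q$ is nilpotent, they can be included in a complete flag $(V_j)$ of real ideals. Take the basis from Lemma~\ref{l:flag}, numbered in the order in which the lines $\CC y_i$ first meet the flag. Each $\CC y_1+\cdots+\CC y_i$ has the form $V_j+\ii V_j$ and so is an ideal. Thus we have a chain.

If $y_i$ occurs in the real expansion of $X_w$, then $a_w\sqsubseteq\alpha_i$. On the other hand, $y_i$ is a real combination of vectors $X_w$ with $\alpha_i\sqsubseteq a_w$. The same holds for $\ii y_i$ and $\beta_i$. Hence the box
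$$
P'_r:=\Bigl\{\sum z_iy_i:\ |\re z_i|\le\alpha_i(r),\ |\im z_i|\le\beta_i(r)\Bigr\}
$$
satisfies $P_r\subset P'_{Cr}$ and $P'_r\subset P_{Cr}$. By Lemma~\ref{l:box},
$$
\ell_{\max}\Bigl(\exp\sum z_iy_i\Bigr)\simeq\sum\bigl(\alpha_i^{-1}(|\re z_i|)+\beta_i^{-1}(|\im z_i|)\bigr).
$$
This contains \eqref{e:one}. Finally, let $q=q'\exp(zy_i)$ with $\log q'\in\CC y_1+\cdots+\CC y_{i-1}$. Then $z$ is the $i$th coordinate of $\log q$, and so $\ell_{\max}(\exp zy_i)\lesssim\ell_{\max}(q)$. Thus the weight splits at every step.
\end{proof}

\section{Decomposition into iterated smash products}\label{s:main}

We now combine the preceding results, first for general rates and then for exponential distortion.

\subsection*{The general case}

\begin{thm}\label{t:main}
Let $G$ be a connected complex Lie group. Let $\Gamma_1,\dots,\Gamma_m$ be subgroups with fixed relatively compact symmetric generating sets, and let $a_1,\dots,a_m$ be comparable rates. Let $\omega_{\max}$ be the maximal weight with distortion $a_j$ on $\Gamma_j$ for all $j$.

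\emph{(A)} The group $K:=K_{\omega_{\max}}$ is the common kernel of the finite-dimensional representations $\rho$ for which $\max\{\|\rho\|,\|\rho^{-1}\|\}$ has these distortions.

\emph{(B)} The algebra $\sA_{\omega_{\max}^\infty}(G)$ is decomposable along a chain in $G/K=B\rtimes L$. Namely, with brackets accumulating on the left,
$$
\sA_{\omega_{\max}^\infty}(G)\cong\CC[[x_1]]\sm\cdots\sm\CC[[x_p]]\sm\sA_{\omega_1^\infty}(\CC)\sm\cdots\sm\sA_{\omega_d^\infty}(\CC)\sm\widehat\sA(L)
$$
as Hopf $\widehat\otimes$-algebras. Here $p$ is the dimension of the exponential radical of $G/K$, $d=\dim Q(G)$, and $\log\omega_i$ is given by \eqref{e:one} for the images of the $\Gamma_j$ in $Q(G)$. The smash products coincide with those in the category of Arens--Michael algebras.
\end{thm}
\begin{proof}
The quotient weight on $Q(G)$ is the maximal weight for the images of the $\Gamma_j$. By Theorem~\ref{t:nil}, it splits and satisfies \eqref{e:reg}. In particular, the coordinates of $\log\kappa(g)$ belong to $\cO_{\omega_{\max}^\infty}(G)$. Hence $K\subset\ker\kappa$ and $Q(G/K)=Q(G)$.

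So the quotient weight on $G/K$ is effective and regular, and it splits by Theorem~\ref{t:reg}(B). Now (B) follows from Lemma~\ref{l:eff} and Proposition~\ref{p:crit}(A), since the weight $1+|z|$ on $\CC$ gives $\CC[[x]]$ \cite[Lemma 6.2]{Ar24}.

By maximality, the entries of a representation as in (A) lie in $\cO_{\omega_{\max}^\infty}(G)$, so it is trivial on $K$. By Theorem~\ref{t:reg}(C), one such representation has kernel exactly $K$.
\end{proof}

\subsection*{Exponential distortion on an arbitrary subgroup}
For $s\ge0$, let $\fr A_s$ be the algebra of series $\sum c_nx^n$ such that $\sum|c_n|r^n/n!^s<\infty$ for all $r>0$. In particular, $\fr A_0=\cO(\CC)$. The weight $\exp|z|^{1/s}$ $(s\ge1)$ on $\CC$ gives $\fr A_{s-1}$ \cite[Lemma 6.2]{Ar24}. Let $\fr q=\fr q_1\supset\fr q_2\supset\cdots$ be the lower central series of the Lie algebra of $Q(G)$.

\begin{thm}\label{t:exp}
Let $\Gamma$ be any compactly generated subgroup of $G$, and let $\omega_{\max}$ be the maximal weight with exponential distortion on $\Gamma$. Let $\fr u$ be the real ideal of $\fr q$ generated by $\log\kappa(\Gamma)$. Put $\fr u':=\fr u+\fr q_2$ and $\fr v:=\fr u+\ii\fr u$. Then the factors $\sA_{\omega_i^\infty}(\CC)$ in Theorem~\ref{t:main} are as follows:
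\begin{itemize}
\item $\dim_\CC(\fr v+\fr q_k)/(\fr v+\fr q_{k+1})$ copies of $\fr A_{k-1}$ for each $k\ge1$;
\item $\dim_\RR\fr u'/(\fr u'\cap\ii\fr u')$ copies of $C^\infty(\RR)$;
\item copies of $\CC[[x]]$ in the remaining places.
\end{itemize}
\end{thm}
\begin{proof}
Every monomial in $r$ and $e^r$ is equivalent to $e^r$ or to some $r^k$, so Theorem~\ref{t:main} applies. We have $V(e^r)=\fr u$ and $V(r^k)=\fr u+\fr q_k$. Replacing $y_i$ by $\ii y_i$ if necessary, assume that $\beta_i\sqsubseteq\alpha_i$.

Suppose that $\alpha_i\sim r^k$. The coordinate projection onto $\CC y_i$ annihilates $\fr u$. So $V(r^j)\cap\CC y_i$ is the projection of $\fr q_j$, which is a complex subspace. Hence $\beta_i\sim r^k$ and the factor is $\fr A_{k-1}$. These $y_i$ form a basis of $\fr v+\fr q_k$ modulo $\fr v+\fr q_{k+1}$.

Now suppose that $\alpha_i\sim e^r$. If $\beta_i\sim e^r$, the factor is $\CC[[x]]$. Otherwise
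$$
\log\omega_i(z)\simeq\log(1+|z|)+|\im z|^{1/k}\qquad\text{for some }k\ge1.
$$
Let $k\ge2$. An entire function bounded by a power of $\omega_i$ has exponential type zero and polynomial growth on $\RR$. By the Phragm\'en--Lindel\"of principle it is a polynomial, of degree bounded in terms of the power. So the factor is again $\CC[[x]]$.

Let $k=1$. By the Paley--Wiener--Schwartz theorem, the multiples of the sets $\{f:|f|\le\omega_i^n\}$ correspond under the Fourier transform to a fundamental system of equicontinuous sets of compactly supported distributions on $\RR$. So the factor is $C^\infty(\RR)$, with $\delta_z$ corresponding to $t\mapsto e^{\ii zt}$. This case occurs exactly when $y_i\in\fr u'$ and $\ii y_i\notin\fr u'$.
\end{proof}

\begin{rem}
Let $G$ be linear and $\Gamma=N'$, a normal integral subgroup with $E\subset N'\subset N$. Every finite-dimensional representation is unipotent on $N$, so $K$ is trivial. Also $\fr u=\fr n'/\fr e$ is complex. Thus Theorem~\ref{t:exp} reduces to \cite[Theorems 6.1 and 6.3]{Ar24}. Smooth functions have appeared earlier in a related setting, namely in the completions of enveloping algebras of triangular real Lie algebras in \cite{ArC}.
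\end{rem}

\begin{exm}
Let $G$ be the complex Heisenberg group, with $[e_1,e_2]=e_3$. Exponential distortion on the non-normal subgroup $\exp\CC e_1$, and on the integer Heisenberg group, gives respectively
$$
(\CC[[e_3]]\sm\CC[[e_1]])\sm\cO(\CC)\qquad\text{and}\qquad(\CC[[e_3]]\sm C^\infty(\RR))\sm C^\infty(\RR).
$$
The rates $r^s$ on $\exp\CC e_1$ and $r^t$ on $\exp\CC e_2$, with real $s,t\ge1$, give $(\fr A_{s+t-1}\sm\fr A_{s-1})\sm\fr A_{t-1}$.
\end{exm}

\section{Groups all of whose completions are decomposable}\label{s:class}

In this section we determine when no condition on the weight is needed.

\begin{df}
A connected linear complex Lie group is of \emph{oscillator type} if
\begin{itemize}
\item $\dim Q=1$;
\item $\fr e$ contains a non-zero central element $Z$ of $\fr g$;
\item there is $X\in\fr g$ such that $d\kappa(X)\ne0$ and the spectrum of $\ad X$ lies in $\ii\RR$.
\end{itemize}
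\end{df}

\begin{thm}\label{t:class}
Let $G$ be a connected complex Lie group.

\emph{(A)} The algebra $\sA_{\omega^\infty}(G)$ is decomposable for every regular weight $\omega$ if and only if $\dim\Hom(G,\CC)\le1$.

\emph{(B)} It is decomposable for every weight $\omega$ if and only if $\dim\Hom(G,\CC)\le1$ and $G$ has no quotient of oscillator type.
\end{thm}

Necessity comes from two constructions.

\subsection*{An obstruction on $\CC^2$}
Put $\xi_1(z):=z_1$, $\xi_2(z):=z_2$, $\xi_3(z):=z_1+z_2$ and $\xi_{k+3}:=\xi_k$. Define
$$
\ell_0(z):=\sup_{k\ge1}\ k!^2\log\Bigl(1+\frac{|\xi_k(z)|}{k!^3}\Bigr)\qquad(z\in\CC^2).
$$
The $k$th term is subadditive and at most $|\xi_k(z)|/k!$. So $\omega_0:=e^{\ell_0}$ is a weight, and it clearly satisfies \eqref{e:reg}.

\begin{pr}\label{p:plane}
Let $\omega$ be a regular weight on $\CC^2$ such that $\ell_0\lesssim\ell$, and $\ell\simeq\ell_0$ on the three lines $\ker\xi_k$; for instance, $\omega=\omega_0$. Then $A:=\sA_{\omega^\infty}(\CC^2)$ is not isomorphic, as a Hopf $\widehat\otimes$-algebra, to any iterated smash product of the form \eqref{e:dec}.
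\end{pr}
\begin{proof}
We first show that a linear map $P$ with $\ell_0(Pz)\lesssim\ell(z)$ is scalar. Fix a non-zero vector $v$ on one of the three lines, and let $k\to\infty$ through the indices with $\xi_k(v)=0$. Estimating the terms before and after the $k$th, we get
$$
\ell_0(k!^3v)\le(k-1)!^2\log(1+Ck!^3)+C\,\frac{k!^2}{k+1}=o(k!^2).
$$
On the other hand, $\ell_0(k!^3Pv)\ge k!^2\log(1+|\xi_k(Pv)|)$. Hence $\xi_k(Pv)=0$. So $P$ preserves the three lines and is scalar.

Next, the primitive elements of $A$ form the Lie algebra $\CC^2\subset A$. Indeed, each $f\in\cO_{\omega^\infty}(\CC^2)$ equals $f(0)+z_1f_1+z_2f_2$, where $f_j(z):=\int_0^1\partial_jf(tz)\,dt$. By Cauchy's inequalities and \eqref{e:reg}, the functions $f_j$ and $z_j$ belong to $\cO_{\omega^\infty}(\CC^2)$. So a primitive element $a$ satisfies $\langle a,f\rangle=\sum_j\langle a,z_j\rangle\,\partial_jf(0)$.

Suppose that $A\cong A_1\sm A_2$. Then $a\otimes h\mapsto\varepsilon(a)1\otimes h$ defines a continuous idempotent bialgebra endomorphism $p$ of $A$. It restricts to an idempotent $P$ on $\CC^2$. Since $\delta_z=e^z$ in $A$, we have $p(\delta_z)=\delta_{Pz}$.

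The polynomials $(1+c\xi_k/k!^3)^{k!^2}$ with $|c|=1$ are bounded by $\omega_0$, and so $\|\delta_z\|_{\omega_0}=\omega_0(z)$. The continuity of $p$ now gives $\ell_0(Pz)\lesssim\ell(z)$. Hence $P=0$ or $P=1$, that is, $A_2=\CC$ or $A_1=\CC$.

It follows that a product of the form \eqref{e:dec} isomorphic to $A$ has only one non-trivial factor. So $A$ is a completion of $\sA(F)$, where $F=\CC$ or $F$ is reductive. The continuous point derivations at the counit of such a completion embed in $\Hom(F,\CC)$, which has dimension at most $1$. But $z_1$ and $z_2$ are independent point derivations of $A$. This is a contradiction.
\end{proof}

\begin{rem}\label{r:comp}
Choose $0\ne v_j\in\ker\xi_j$ with $\ell_0(v_j)\le1$. The function $t\mapsto\ell_0(tv_j)$ is continuous, increasing and $\gtrsim\log(1+t)$, and its ratio to $t$ is non-increasing. So its inverse $a_j$ is a rate. Take $\Omega_j:=\{zv_j:|z|\le1\}$. The maximal weight with distortion $a_j$ on $\ker\xi_j$ $(j=1,2,3)$ is regular by Theorem~\ref{t:nil}(A), and it satisfies the hypotheses of Proposition~\ref{p:plane}. Thus Theorem~\ref{t:main} is false without comparability.
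\end{rem}

\subsection*{An obstruction of oscillator type}

\begin{pr}\label{p:osc}
If $G$ has a quotient of oscillator type, then $\sA_{\omega^\infty}(G)$ is not decomposable for some weight $\omega$.
\end{pr}

For a function $f$ on a group, put $\partial f(g,g'):=f(gg')-f(g)-f(g')$. We need the following lemma. Its use of lacunary periods is modelled on Edelstein's recurrent isometry with unbounded orbits \cite{Ed}.

\begin{lm}\label{l:phi}
There are a weight $\upsilon_1$ on $\CC$, an entire function $\phi$ with $\phi(0)=0$, and real numbers $t_k\to+\infty$ such that
$$
|\partial\phi(t,t')|\le\upsilon_1(t)\upsilon_1(t'),\qquad\upsilon_1(t_k)\le Ct_k,\qquad\frac{\log|\phi(t_k)|}{\log t_k}\to\infty.
$$
\end{lm}
\begin{proof}
For $k\ge1$ put $\epsilon_k:=2^{-3^k}$, $t_k:=\pi/\epsilon_k$ and $d_k(t):=\sqrt{\epsilon_k}\operatorname{dist}(t,t_k\mathbb Z)$. Define
$$
\phi_k(t):=\int_0^t\Bigl(\frac{\sin^2\epsilon_ku}{\epsilon_k}\Bigr)^kdu,\qquad
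\upsilon_1(t):=(1+|t|)\,e^{|\im t|}\sup_k(1+2d_k(t))^{2k}.
$$
The $d_k$ are subadditive and $k\sqrt{\epsilon_k}$ is bounded, so $\upsilon_1$ is a weight. We have $d_j(t_k)=0$ for $j\le k$ and $d_j(t_k)\le\pi\epsilon_j^{1/6}$ for $j>k$. Hence $\upsilon_1(t_k)\le Ct_k$.

From $|\sin w|\le|w|e^{|\im w|}$ and $2k\epsilon_k\le1$ we get $|\phi_k(t)|\le|t|e^{|\im t|}(\sqrt{\epsilon_k}|t|)^{2k}$. So $\phi:=\sum\phi_k$ is entire. The function $\partial\phi_k$ is $t_k$-periodic in each variable. Replacing $t$ and $t'$ by their representatives of least modulus, we obtain
$$
|\partial\phi_k(t,t')|\le3(|t|+|t'|)\,e^{|\im t|+|\im t'|}(d_k(t)+d_k(t'))^{2k}\le3\cdot4^{-k}\upsilon_1(t)\upsilon_1(t').
$$
Summing over $k$ gives the first inequality. Finally, all $\phi_j(t_k)$ are non-negative, and $\sin^2\epsilon_ku\ge3/4$ on the middle third of $[0,t_k]$. So $\phi(t_k)\ge\frac{t_k}3\bigl(\frac{3t_k}{4\pi}\bigr)^k$.
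\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:osc}]
We construct the weight on the quotient $G'$ of oscillator type and then pull it back. The symbols $\Ad$, $\kappa$, $E$, $L$, $\fr h$ refer to $G'$. Identify $Q$ with $\CC$ so that $d\kappa(X)=1$, and choose $X_0\in\fr h$ with $d\kappa(X_0)=1$. Every $g\in G'$ is uniquely of the form $\exp(\eta)a$, where $\eta\in\fr e$, $a=\exp(tX_0)l$, $t=\kappa(g)$ and $l\in L$. Take a linear functional $\zeta$ on $\fr e$ with $\zeta(Z)=1$, and put
$$
f_0(g):=\zeta(\eta),\qquad\upsilon_0(g):=(1+|\kappa(g)|)\max\{\|\Ad g\|,\|\Ad g^{-1}\|\}.
$$
Then $f_0(g\exp sZ)=f_0(g)+s$. We claim that, for some $\nu$,
\begin{equation}\label{e:cob}
|\partial f_0(g,g')|\le C(\upsilon_0(g)\upsilon_0(g'))^\nu.
\end{equation}

Let $\ad X_0=D_s+D_n$ be the Jordan decomposition. The operators $e^{tD_s}\Ad l$ form a completely reducible group. On the composition factors of the adjoint representation, $E$ and $e^{tD_n}$ act trivially. So, in a suitable basis, $e^{tD_s}\Ad l$ is the block diagonal part of $\Ad g$. It follows that $(\Ad a)^{\pm1}$, $\Ad(\exp\eta)$ and its logarithm $\ad\eta$ are bounded by $C\upsilon_0(g)^C$. Now
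$$
\partial f_0(g,g')=\zeta\bigl(\log(\exp(\eta)\exp(\Ad(a)\eta'))-\eta-\eta'\bigr).
$$
This is a polynomial in $\eta$, $\eta'$ and $\Ad a$. It does not change when central elements of $\fr g'$ are added to $\eta$ or $\eta'$. This proves \eqref{e:cob}.

For a one-parameter subgroup $\gamma$, the Jordan form shows that $\upsilon_0(\gamma(sz))\le C(1+|z|)^C\upsilon_0(\gamma(z))$ for $0\le s\le1$. Divide $[0,z]$ into $\lfloor|z|\rfloor+1$ equal parts and apply \eqref{e:cob}. We get
\begin{equation}\label{e:tel}
\log(1+|f_0(\gamma(z))|)\lesssim\log(1+|z|)+\log\upsilon_0(\gamma(z)).
\end{equation}

Put $f:=f_0+\phi\circ\kappa$ and $\upsilon:=C\upsilon_0^\nu\cdot(\upsilon_1\circ\kappa)$. Here $C\ge1$ is taken so large that $|\partial f(g,g')|\le\upsilon(g)\upsilon(g')$. Then $\omega:=|f|+2\upsilon$ is submultiplicative. It is asymptotically symmetric because $|f(g^{-1})|\le|f(g)|+\upsilon(g)^2$. Consider
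$$
g_k:=\exp(t_kX)\exp(-\phi(t_k)Z).
$$
By the condition on the spectrum of $\ad X$ and by \eqref{e:tel}, both $\upsilon_0$ and $f_0$ are polynomially bounded on $\exp\RR X$. Since $f(g_k)=f_0(\exp t_kX)$ and $\upsilon(g_k)=\upsilon(\exp t_kX)$, we have $\omega(g_k)\le t_k^C$. But $f_0(g_k)=f_0(\exp t_kX)-\phi(t_k)$ grows faster than every power of $t_k$.

Pull everything back to $G$, and suppose that the completion is decomposable along a chain in $G/K$. The functions $f$, $\kappa$ and the entries of $\Ad^{\pm1}$ belong to $\cO_{\omega^\infty}(G)$. So they descend to $G/K$, and so do $f_0$, $\upsilon_0$ and the estimates \eqref{e:cob} and \eqref{e:tel}. By Proposition~\ref{p:crit}(B), $|f|$ and $\upsilon_0$ are at most $t_k^C$ on every component of the image of a lift of $g_k$.

We check that the same is true of $|f_0|$. On a member of the chain where $\kappa$ vanishes, in particular on the reductive one, $f_0=f$. On any other member, $\kappa$ can serve as the parameter $z$, and \eqref{e:tel} applies. Now \eqref{e:cob} gives $|f_0(g_k)|\le t_k^C$, which is a contradiction.
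\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
If $\dim\Hom(G,\CC)\ge2$, then $G$ maps onto $\CC^2$. The pull-back of $\omega_0$ is regular, and its completion is $\sA_{\omega_0^\infty}(\CC^2)$. So Propositions~\ref{p:plane} and~\ref{p:osc} give necessity in both parts.

For sufficiency, we may assume by Lemma~\ref{l:eff} that $\omega$ is effective, and then $\dim Q\le1$. Every weight on such a group $Q$ splits, so (A) follows from Theorem~\ref{t:reg}(B) and Proposition~\ref{p:crit}(A).

For (B), choose $B$ as in Theorem~\ref{t:all}. If $Q$ is trivial, or if $\fr m=0$, then the hypothesis of Lemma~\ref{l:lift} follows from \eqref{e:all}. So assume that $Q=\CC$ and $\fr m\ne0$.

Suppose first that no $X\in\fr h$ with $d\kappa(X)\ne0$ has the spectrum of $\ad X$ in $\ii\RR$. The weights of $\fr h$ on $\fr g$ vanish on $\fr m$, so they have the form $c_j\,d\kappa$. By our assumption, $\max_j|\re(c_jt)|$ is a real norm on $\CC$. The eigenvalues of $\Ad h$ are $e^{c_j\kappa(h)}$. So \eqref{e:Ad} and \eqref{e:all} give $|\kappa(g)|\lesssim\ell(g)$. Take $X_0\in\fr h$ with $d\kappa(X_0)=1$. Then $\ell(\exp(\kappa(g)X_0))\lesssim|\kappa(g)|\lesssim\ell(g)$, and $\omega$ splits by Lemma~\ref{l:lift}.

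Finally, suppose that such an $X$ exists. Since $\fr m\ne0$, some composition factor $\fr j_2/\fr j_1$ of the $G$-module $\fr e$ contains the non-zero image of a vector of $\fr m$. The radical acts on this factor by scalars. These scalars vanish on $\fr e$, and also on $\fr h$, which acts nilpotently on $\fr m$. Hence that image is fixed by $B$, and it is also fixed by $L$. The group $G/\exp\fr j_1=(B/\exp\fr j_1)\rtimes L$ is linear, has the same $Q$, and has exponential radical $E/\exp\fr j_1$. It is therefore of oscillator type, contrary to the hypothesis.
\end{proof}

\begin{rem}
If $\dim Q\ge2$, Theorem~\ref{t:reg} reduces the splitting of an effective regular weight to a question on $Q$, and Theorem~\ref{t:nil} gives a sufficient condition there. We do not have an intrinsic description of all weights that split on a given nilpotent group.
\end{rem}

We end with an example on each side of the condition in Theorem~\ref{t:class}(B).

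\begin{exm}
Let $G$ be the simply connected group with $[e_1,e_2]=e_2$. Here $\dim\Hom(G,\CC)=1$ and no quotient is of oscillator type. So every weight gives a decomposable completion. The same holds for every connected group with $\Hom(G,\CC)=0$.
\end{exm}

\begin{exm}
Let $G$ be the simply connected complex oscillator group, with $[X,e_1]=\ii e_1$, $[X,e_2]=-\ii e_2$ and $[e_1,e_2]=Z$. Again $\dim\Hom(G,\CC)=1$, so every regular weight gives a decomposable completion. But $G$ is of oscillator type, and the weight of Proposition~\ref{p:osc} does not.
\end{exm}

\end{document}
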